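\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\js}{\langle s\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Hawking's law and the black hole laser\\ for gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

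\begin{abstract}
We study linear gravity waves on steady irrotational flows that cross the critical speed over an uneven bottom. Such a crossing is the hydrodynamic analogue of a horizon. For the linearized Euler equations with their full dispersion, we prove that the scattering coefficients at a horizon obey Hawking's thermal law with a greybody factor. The error is quadratic in the ratio of the depth to the horizontal scale. The flux of the short waves is written as a quadratic form that does not contain the dispersion law, and a positive commutator estimate allows us to pass to the shallow water limit in this form. We then prove the black hole laser instability: a long subcritical pool between two horizons carries unstable eigenvalues, and their number grows at least linearly with its length.
\end{abstract}

\tableofcontents

\section{Introduction}

We study surface waves on a two-dimensional stream of ideal liquid that passes over an obstacle. A point where the current has the speed of long waves is called a horizon. It is a black hole horizon if the stream becomes supercritical there, and a white hole horizon if it becomes subcritical. Our aim is to calculate how one horizon scatters waves, and to show that two horizons can make the stream unstable.

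Hawking \cite{Haw75} predicted that a black hole with surface gravity $\kappa$ radiates at the temperature $\kappa/2\pi$. Mathematical derivations for relativistic fields were given in \cite{FH90,Bac99}. The prediction rests on a classical scattering law: a horizon couples a wave of frequency $\omega$ to waves of positive and negative energy, whose fluxes are in the ratio $e^{-2\pi\omega/\kappa}$. Unruh \cite{Unr81} observed that the same mechanism acts in a moving fluid. The wavelength shrinks without bound at the horizon, however, so dispersion cannot be treated as a regular perturbation \cite{Jac91}. The numerical work \cite{Unr95} and the asymptotic calculations \cite{BMPS95,Cor98,CPF12} indicate that the law nevertheless survives.

Sch\"utzhold and Unruh \cite{SU02} proposed to test the law with gravity waves in a flume. This led to the experiments \cite{RMMPL08,WTPUL11,EMPPR16}; see Michel and Parentani \cite{MP14} for computations and for the differences between transcritical flows and the subcritical flows used in experiments. Unruh \cite{Unr12} wrote the exact linearized equation in the coordinates of the velocity potential and the stream function. Starting from this equation, Coutant and Parentani \cite{CP14} obtained the thermal ratio at leading order by formal matching near the horizon, neglecting the wave that runs with the current.

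More precise results concern differential equations that model the problem. Philbin \cite{Phi16} and Coutant and Weinfurtner \cite{CW18} found exact solutions for special profiles. Belgiorno, Cacciatori, Farahat, and Vigan\`o \cite{BCV20,BCFV20} applied turning point theory to fourth-order equations, including a truncation of the water wave equation. The outgoing waves have length comparable to the depth, so such truncations do not approximate them unless the whole flow is nearly critical. We know of no earlier proof of the thermal law for the Euler equations.

Corley and Jacobson \cite{CJ99} predicted that the radiation amplifies itself between two horizons. This is the black hole laser effect. Coutant and Parentani \cite{CP10} described it by modes of complex frequency in a semiclassical approximation. For water waves it has been simulated in \cite{PEPR16} and discussed in \cite{RR17}. We know of no proof of this instability either.

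We prove both predictions for exact steady solutions of the Euler equations. Below, $h$ is the ratio of the critical depth to the horizontal scale of the flow. The Froude number is not required to stay near one.

\begin{theorem}[Hawking's law and the laser instability]\label{thm:main}
The following statements hold for the steady flows of Proposition~\ref{prop:flow}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that there is one horizon, with surface gravity $\kappa$, and let $\omega$ range over a compact subset of $(0,\infty)$. For small $h$, the incoming waves of frequency $\omega$ determine exactly one bounded solution of the linearized problem. At a white hole horizon, a long wave of unit flux sent against the current produces short waves of positive and negative energy, with fluxes
\[
 \frac{\Gamma(\omega)}{1-e^{-2\pi\omega/\kappa}}+O(h^2)
 \qquad\text{and}\qquad
 \frac{\Gamma(\omega)}{e^{2\pi\omega/\kappa}-1}+O(h^2).
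\]
Here $\Gamma(\omega)\in(0,1]$ is the greybody factor \eqref{eqn:Gamma}. In particular, the ratio of the two fluxes is $e^{-2\pi\omega/\kappa}+O(h^2)$. The same coefficients describe emission from a black hole horizon; see Theorem~\ref{thm:Hawking}.
\item Suppose that a white hole horizon is followed by a black hole horizon at distance $\ell$, as in \eqref{eqn:pool}. For every sufficiently small $h$ there is $c>0$ such that, for all large $\ell$, the linearized problem has at least $c\ell$ eigenvalues with real part at least $c/\ell$. They are located in Theorem~\ref{thm:laser}.
\end{enumerate}
\end{theorem}

The theorem concerns classical linear waves. The flows are obtained, as in \cite{Unr12}, by prescribing the speed on the surface and solving for the bottom. They are uniform at infinity. We do not treat flows that carry a stationary wave train.

In the coordinates of \cite{Unr12} the dispersive term is a Fourier multiplier. It therefore drops out of the commutator that measures the flux of each short wave. The remaining quadratic form is continuous in a very weak topology, and we never have to construct the solution near the horizon. The necessary uniform bound comes from a positive commutator of the kind used at radial points by Melrose \cite{Mel94} and Vasy \cite{Vas13}. In the limit we use the continuation around the horizon due to Damour and Ruffini \cite{DR76} and Unruh \cite{Unr76}. For two horizons, we glue the two scattering problems and obtain a round-trip condition of the type studied by Kulikovskii \cite{Kul66} and by Sandstede and Scheel \cite{SS00}.

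Sections~\ref{sec:problem} and \ref{sec:flows} contain the equations and the steady flows. Section~\ref{sec:spec} sets up the spectral problem, and Section~\ref{sec:shallow} solves its shallow water limit. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:Hawking} and \ref{sec:laser}. Section~\ref{sec:example} gives an example. Three auxiliary proofs are placed in the appendix.

\section{The water wave problem}\label{sec:problem}

The liquid has unit density and lies between a rigid bottom and a free surface. Its velocity potential $\varphi$ is harmonic and has zero normal derivative on the bottom. The surface moves with the normal velocity of the liquid, and the pressure
\[
 -\varphi_t-\tfrac12|\nabla\varphi|^2-gy
\]
vanishes on it. There is no surface tension.

Consider a steady stream from left to right, with volume flux $\mathsf Q$ and horizontal scale $\mathsf L$. We measure lengths in units of $\mathsf L$ and velocities in units of $(g\mathsf Q)^{1/3}$. The flux and the gravity then become $h$ and $1/h$, where
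\[
 h=(\mathsf Q^2/g)^{1/3}/\mathsf L .
\]
A uniform stream of speed $q$ has depth $h/q$, long wave speed $q^{-1/2}$, and Froude number $q^{3/2}$. It is subcritical if $q<1$ and supercritical if $q>1$.

\section{Steady transcritical flows}\label{sec:flows}

We parametrize the surface by the value $s$ of the steady potential.

\begin{definition}
A \emph{profile} is a function $q:\R\to(0,\infty)$ which extends holomorphically to a strip about $\R$ and satisfies there
\[
 |q(s)-q_\pm|\le Ce^{-a|\Re s|}\qquad(\pm\Re s\ge0)
\]
for some $a>0$ and $q_\pm\in(0,\infty)\setminus\{1\}$. Suppose that $s=0$ is the only real zero of $q-1$. The profile is \emph{white} if $q'(0)<0$ and \emph{black} if $q'(0)>0$. Its \emph{surface gravity} is $\kappa=\frac32|q'(0)|$.
\end{definition}

Thus $\kappa$ is the absolute value of the gradient of $q-q^{-1/2}$ at the horizon. Profiles need not be monotone.

\begin{proposition}[Steady flows]\label{prop:flow}
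Let $q$ be a profile. For all small $h$ there is a steady solution of the water wave problem whose speed on the surface is $q(s)$. The surface has height $-hq^2/2$, and the bottom has height $-h(q^2/2+1/q)+O(h^3)$. The threshold for $h$ depends only on $\inf_\R q$, on the strip, and on the supremum of $|q|$ in the strip.
\end{proposition}

\begin{proof}
Define $\theta$ and $Z$ by
\[
 \theta=-\arcsin(hq^2q'),\qquad Z'=e^{i\theta}/q,\qquad Z(0)=-\tfrac i2hq(0)^2 .
\]
In a narrower strip of fixed width, $q$, $1/q$, and $q'$ are bounded and $\theta=O(h)$. For small $h$, the function $Z$ is therefore holomorphic on $-h\le\Im s\le0$, and $\Re Z'$ has a positive lower bound there. Hence $Z$ maps this strip injectively onto the region between two graphs. Its inverse is the complex potential of a flow of flux $h$ for which both graphs are streamlines. For real $s$, the speed is $1/|Z'|=q$, and $\Im Z'=-hqq'$ gives $\Im Z=-hq^2/2$. This says that the pressure vanishes. Taylor expansion of $Z(s-ih)$ gives the bottom.
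\end{proof}

To leading order, the bottom is thus an obstacle with its crest at the horizon.

\section{The spectral problem}\label{sec:spec}

From now on, $\omega$ lies in a fixed compact interval $I\subset(0,\infty)$ unless it is said to be complex, and estimates are uniform on $I$. We write $D=-i\partial_s$, $\js=(1+s^2)^{1/2}$, and $\langle f,g\rangle=\int f\bar g\,ds$. The Schwartz space is denoted by $\cS$.

\subsection{The linearized problem}

Let $N$ be the normal displacement of the surface, and let $\phi$ be the trace of the perturbation of the potential on the steady surface. Since $q\partial_s$ is the derivative in arclength, the linearized boundary conditions are
\[
 N_t+q(qN)_s=\partial_{\mathbf n}\phi,\qquad
 \phi_t+q^2\phi_s+\big(h^{-1}\cos\theta+q^3\theta'\big)N=0;
\]
see \cite{Lan05,Unr12}. The coefficient of $N$ in the second equation is minus the normal derivative of the steady pressure. Conformal invariance gives $\partial_{\mathbf n}\phi=qD\tanh(hD)\phi$. With $N=hq\eta$, we obtain
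\begin{equation}\label{eqn:lin}
 \eta_t+(q^2\eta)_s=K_h(D)\phi,\qquad \phi_t+q^2\phi_s+\alpha_h\eta=0,
\end{equation}
where
\[
 \alpha_h=q\cos\theta+hq^4\theta',\qquad K_h(k)=k^2T(hk),\qquad T(\xi)=\frac{\tanh\xi}{\xi}.
\]
For solutions proportional to $e^{-i\omega t}$, we have $\eta=i\alpha_h^{-1}(\omega-q^2D)\phi$, and \eqref{eqn:lin} reduces to $\cL_h(\omega)\phi=0$ with
\begin{equation}\label{eqn:L}
 \cL_h(\omega)=Dr_hD-\omega(D\beta_h+\beta_hD)+\frac{\omega^2}{\alpha_h}-K_h(D),
 \qquad r_h=\frac{q^4}{\alpha_h},\quad\beta_h=\frac{q^2}{\alpha_h}.
\end{equation}
The formal adjoint of $\cL_h(\omega)$ is $\cL_h(\bar\omega)$. We call $-i\omega$ an \emph{eigenvalue} if $\cL_h(\omega)\phi=0$ for some nonzero $\phi\in\cS$. The flow is \emph{spectrally unstable} if it has an eigenvalue with $\Im\omega>0$.

We define $\cL_0$ by setting $\alpha_0=q$ and $K_0(k)=k^2$. For every $j\ge0$,
\begin{equation}\label{eqn:close}
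 |\partial_s^j(\alpha_h-q)|\le C_jh^2e^{-a|s|},\qquad
 |\partial_k^j(K_h(k)-k^2)|\le C_jh^2\langle k\rangle^{4-j}.
\end{equation}
In particular, the operators $h^{-2}(\cL_h-\cL_0)$ are equicontinuous on $\cS$.

\subsection{The waves at infinity}

At $s=\pm\infty$, the operator \eqref{eqn:L} has the symbol
\[
 p_\pm(k)=q_\pm^{-1}(q_\pm^2k-\omega)^2-K_h(k).
\]
For a simple real zero $k_j$ of $p_\pm$, let $v_j=1/k_j'(\omega)$ be the group velocity and let $\sigma_j$ be the sign of $p_\pm'(k_j)$. The energy of the wave has the sign of $-\sigma_jv_j$.

\begin{lemma}\label{lem:waves}
For small $h$, the real zeros of $p_\pm$ are simple. There are four at a subcritical end and two at a supercritical end. If $q_*$ is the speed at that end, they are as follows, where $\xi_0>0$ solves $T(\xi_0)=q_*^3$.
\[
\begin{array}{c|l|l|c|c|c}
 j&\text{end}&k_j&v_j&\sigma_j&\text{energy}\\ \hline
 1&\text{subcritical}&\omega/(q_*^2-\sqrt{q_*})+O(h^2)&-&+&+\\
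 2&\text{subcritical}&\omega/(q_*^2+\sqrt{q_*})+O(h^2)&+&-&+\\
 3&\text{subcritical}&-\xi_0/h+O(1)&+&-&+\\
 4&\text{subcritical}&\phantom{-}\xi_0/h+O(1)&+&+&-\\
 5&\text{supercritical}&\omega/(q_*^2-\sqrt{q_*})+O(h^2)&+&+&-\\
 6&\text{supercritical}&\omega/(q_*^2+\sqrt{q_*})+O(h^2)&+&-&+
\end{array}
\]
Moreover, $v_1<0<v_3<v_4<v_2$, and $v_1,v_3$ have nonzero limits as $h\to0$ which do not depend on $\omega$.
\end{lemma}

\begin{proof}
The zeros solve $\omega=q_*^2k\pm\sqrt{q_*}\,\Omega(k)$, where $\Omega(k)=k\sqrt{T(hk)}$ is odd, increasing, and strictly concave for $k>0$. The upper sign gives one zero, with group velocity larger than $q_*^2$. With the lower sign, the right side $f(k)$ is odd and strictly convex for $k>0$, and $f'<q_*^2$. If $q_*>1$, then $f$ is increasing and there is one zero. If $q_*<1$, then $f$ vanishes at $\xi_0/h$, and its minimum on $k>0$ is a negative multiple of $1/h$. There are then three zeros, and $|k_3|<\xi_0/h<k_4$. Convexity gives $v_3<v_4$. The expansions and the limits follow from the implicit function theorem, in the variable $k$ or $hk$. The signs follow from $p_\pm'(k_j)=2q_*^{-1}(q_*^2k_j-\omega)v_j$.
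\end{proof}

We call the waves $3,4$ \emph{short} and the others \emph{long}. Let $\chi_+$ be a smooth step from $0$ to $1$, constant outside $[-1,1]$, such that $\chi_-(s)=\chi_+(-s)$ equals $1-\chi_+(s)$. If the wave $j$ belongs to the end $\pm\infty$, set
\[
 \varepsilon_j=\pm1,\qquad e_j(s)=\big(\sigma_jp_\pm'(k_j)\big)^{-1/2}\chi_\pm(s)e^{ik_js}.
\]
The Fourier transform of $e_j$ is singular only at $k_j$, where it has a simple pole. Hence, for every Fourier multiplier $m$ with symbol estimates,
\begin{equation}\label{eqn:mult}
 m(D)e_j-m(k_j)e_j\in\cS .
\end{equation}
Let $\mathcal W$ be the space of functions $\phi=\sum a_je_j+w$ with $w\in H^\infty(\R)$. We call $a_j=a_j(\phi)$ the \emph{amplitudes} and $|a_j|^2$ the \emph{fluxes} of $\phi$.

\subsection{Bounded solutions}

The next two lemmas are proved in Appendices~\ref{A:Green} and \ref{A:Fred}. In both, $h>0$ is small and fixed.

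\begin{lemma}[Green's formula]\label{lem:Green}
If $\phi,\psi\in\mathcal W$ and $\cL_h\phi,\cL_h\psi\in L^1$, then
\begin{equation}\label{eqn:Green}
 \langle\cL_h\phi,\psi\rangle-\langle\phi,\cL_h\psi\rangle
 =-i\sum_j\varepsilon_j\sigma_ja_j(\phi)\overline{a_j(\psi)}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:Fred}
Let $\omega_*\in I$. For small $\delta>0$ and complex $\omega$ near $\omega_*$, the numbers $k_j$ continue holomorphically with $|\Im k_j|<\delta/2$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\varrho\in\{\pm\delta s,\pm\delta\js\}$, the operator $\cL_h(\omega):e^\varrho H^2\to e^\varrho L^2$ is Fredholm. Its range is the annihilator of the kernel of $\cL_h(\bar\omega)$ in $e^{-\varrho}H^2$.
\item If $\phi\in e^{\delta\js}L^2$ and $\cL_h(\omega)\phi\in e^{-\delta\js}L^2$, then $\phi=\sum a_je_j+w$ with $w\in e^{-\delta\js}H^2$. If $\cL_h(\omega)\phi=0$, then $w\in e^{-\delta\js}H^\infty$.
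\end{enumerate}
\end{lemma}

For real $\omega$, let $\cN_h$ be the space of bounded solutions of $\cL_h\phi=0$. By Lemma~\ref{lem:Fred}, it lies in $\mathcal W$ and equals the kernel in $e^{\delta\js}H^2$. For a white or black profile,
\begin{equation}\label{eqn:dim}
 \dim\cN_h\ge3 .
\end{equation}
Indeed, let $d=\dim\cN_h$. The range of $\cL_h$ on $e^{-\delta\js}H^2$ has codimension $d$. At least $6-d$ independent combinations of the six functions $\cL_he_j$ lie in this range, and each gives a bounded solution with the corresponding amplitudes. Thus $d\ge6-d$.

Finally, $\phi(s)\mapsto\overline{\phi(-s)}$ takes the solutions for a profile $q(s)$ to those for $q(-s)$. It exchanges the two ends and conjugates the amplitudes. It therefore suffices to study white profiles, and we do so in the next two sections. Then $\varepsilon_j=1$ for $j\le4$ and $\varepsilon_5=\varepsilon_6=-1$. The incoming waves are $1,5,6$.

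\section{The shallow water limit}\label{sec:shallow}

The limit equation
\begin{equation}\label{eqn:L0}
 \cL_0u=-\big((q^3-1)u'\big)'+i\omega(2qu'+q'u)+\omega^2q^{-1}u=0
\end{equation}
has only the four long waves, which we denote by $e_j^0$. Since $(q^3)'(0)=-2\kappa$, the horizon is a regular singular point with exponents $0$ and
\[
 \mu=-i\nu,\qquad\nu=\omega/\kappa .
\]
The method of Frobenius gives local solutions $u_0(s)$ and $s^\mu f(s)$, where $u_0,f$ are analytic and $u_0(0)=f(0)=1$. We continue $u_0$ and the two boundary values
\begin{equation}\label{eqn:U}
 U_\pm=(s\pm i0)^\mu f=\big(s_+^\mu+e^{\pm\pi\nu}s_-^\mu\big)f
\end{equation}
to solutions on $\R$. The coefficients converge exponentially at infinity, so each solution is there a combination of the $e_j^0$ and a Schwartz function.

Near $s=0$, put $u=u_0v$ and $w=Ev'$ with a suitable nonvanishing analytic factor $E$. The equation $\cL_0u=\psi$ becomes
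\begin{equation}\label{eqn:Euler}
 sw'+(1-\mu)w=\tilde\psi,
\end{equation}
where $\tilde\psi$ is an analytic multiple of $\psi$. For $\psi=0$, the solutions are the distributions homogeneous of degree $\mu-1$, which form a two-dimensional space. Hence the space $\cN_0$ of distribution solutions of \eqref{eqn:L0} is spanned by $u_0,U_+,U_-$. For smooth $\psi$, equation \eqref{eqn:Euler} has the smooth solution $w(s)=\int_0^1t^{-\mu}\tilde\psi(ts)\,dt$.

For $u\in\cN_0$, set
\[
 \Pi=(q^3-1)Du-\omega qu,\qquad J[u]=2\Re(\bar u\,\Pi).
\]
Differentiation shows that $J[u]$ is constant on each half-line. We denote its values by $J_\pm[u]$. At infinity,
\[
 J_+[u]=|a_1|^2-|a_2|^2,\qquad J_-[u]=|a_5|^2-|a_6|^2 .
\]
As $s\to0$, we have $\Pi/u\to-\omega$ for $u_0$ and $\Pi/u\to\omega$ for $|s|^\mu f$. Therefore
\begin{equation}\label{eqn:J}
 J_\pm[u_0]=-2\omega,\qquad J_+[U_\pm]=2\omega,\qquad J_-[U_\pm]=2\omega e^{\pm2\pi\nu}.
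\end{equation}

For a tempered distribution $\phi$ and a long wave $j$, define
\begin{equation}\label{eqn:a0}
 a_j^0(\phi)=-i\varepsilon_j\sigma_j\langle\phi,\cL_0e_j^0\rangle .
\end{equation}
This makes sense because $\cL_0e_j^0\in\cS$. Integration by parts shows that $a_j^0(u)$ is the $j$th amplitude of $u$ when $u\in\cN_0$.

\begin{lemma}\label{lem:G}
There are $u_1,u_5,u_6\in\cN_0$ with $a_l^0(u_j)=\delta_{jl}$ for $j,l\in\{1,5,6\}$, and a continuous linear map $G:\cS\to\cS$, such that
\begin{equation}\label{eqn:G}
 \Big\langle\phi-\sum_{j=1,5,6}a_j^0(\phi)u_j,\ \psi\Big\rangle=\langle\phi,\cL_0G\psi\rangle
 \qquad(\phi\in\cS',\ \psi\in\cS).
\end{equation}
The bounds for $u_j$ and $G$ are uniform for $\omega\in I$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Euler}, the equation $\cL_0v=\psi$ has a smooth solution on $\R$, unique up to a multiple of $u_0$. Variation of constants at infinity shows that $v$ is a combination of the $e_j^0$ and a Schwartz function. Since $J_+[u_0]<0$, we have $a_2^0(u_0)\ne0$. There is thus exactly one smooth solution of the form
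\[
 v=\sum_{j=1,5,6}c_j(\psi)e_j^0+G\psi,\qquad G\psi\in\cS .
\]
Each step is continuous in $\psi$, uniformly on $I$. Define $u_j\in\cS'$ by $\langle u_j,\psi\rangle=i\varepsilon_j\sigma_j\overline{c_j(\psi)}$. Pairing $\phi$ with $\psi=\cL_0v$ gives \eqref{eqn:G}. If $\psi=\cL_0g$ with $g\in\cS$, then $v=g$ and all $c_j(\psi)$ vanish. Hence $u_j\in\cN_0$. The choice $\psi=\cL_0e_l^0$ gives $a_l^0(u_j)=\delta_{jl}$.
\end{proof}

The solution $u_1$ has no amplitude at $-\infty$, so it vanishes for $s<0$. Near the horizon it is therefore $c\,s_+^\mu f$ with $c\ne0$. We define the \emph{greybody factor} by
\begin{equation}\label{eqn:Gamma}
 \Gamma(\omega)=J_+[u_1]=1-|a_2^0(u_1)|^2=2\omega|c|^2 .
\end{equation}
It is the fraction of an incident long wave that reaches the horizon in shallow water theory.

\begin{lemma}\label{lem:Gamma}
For every $\omega>0$,
\[
 \exp\Big(-\int_0^\infty\frac{|q'|}{2q}\,ds\Big)\le\Gamma(\omega)\le1 .
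\]
\end{lemma}

\begin{proof}
For $u=u_1$ and $s>0$, put $y_\pm=q^{-1/4}u\pm q^{1/4}\Pi/\omega$. Then \eqref{eqn:L0} reads
\[
 y_\pm'=\frac{i\omega}{q^2\mp\sqrt q}\,y_\pm-\frac{q'}{4q}\,y_\mp,
 \qquad\text{and}\qquad \frac\omega2\big(|y_+|^2-|y_-|^2\big)=J[u]=\Gamma .
\]
Thus $|y_-|\le|y_+|$ and $(|y_+|^2)'\le|q'|\,|y_+|^2/(2q)$. The quantity $\omega|y_+|^2/2$ tends to $\Gamma$ as $s\to0$ and to $|a_1|^2=1$ as $s\to\infty$. Gronwall's inequality gives the lower bound. The upper bound is clear from \eqref{eqn:Gamma}.
\end{proof}

\section{The Hawking effect}\label{sec:Hawking}

We use the norm $\|\phi\|_*=\|\js^{-1}\phi\|_{L^2}$ and the weaker norms $\|\phi\|_{-N}$, dual to $\|\js^N\psi\|_{H^N}$. In this section all constants are independent of $h$.

\subsection{The flux of the short waves}

Fix $R>0$ larger than twice the modulus of every long wave number, for all $\omega\in I$. Let $\Theta_+$ be smooth and real, equal to $0$ for $k\le R$ and to $1$ for $k\ge2R$. Put $\Theta_-(k)=\Theta_+(-k)$. For $h\ge0$, define the Hermitian forms
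\[
 Q_\pm^h(\phi,\psi)=\big\langle i[\cL_h,\Theta_\pm(D)]\phi,\psi\big\rangle,\qquad Q_\pm^h(\phi)=Q_\pm^h(\phi,\phi).
\]
The term $K_h(D)$ commutes with $\Theta_\pm(D)$ and makes no contribution to them.

\begin{lemma}\label{lem:flux}
For small $h>0$ and $\phi\in\cN_h$,
\begin{equation}\label{eqn:flux}
 Q_+^h(\phi)=|a_4(\phi)|^2,\qquad Q_-^h(\phi)=-|a_3(\phi)|^2 .
\end{equation}
For every $N$, the forms $Q_\pm^0$ and $h^{-2}(Q_\pm^h-Q_\pm^0)$ are bounded with respect to $\|\cdot\|_{-N}$. If $\phi\in\cN_h$, then
\begin{equation}\label{eqn:amp}
 |a_j(\phi)-a_j^0(\phi)|\le C_Nh^2\|\phi\|_{-N}\quad(j\text{ long}),\qquad
 \sum_{j=1}^6|a_j(\phi)|\le C_N\|\phi\|_{-N}.
\end{equation}
\end{lemma}

\begin{proof}
For small $h$ we have $k_4>2R$ and $k_3<-2R$. By \eqref{eqn:mult}, $\Theta_+(D)\phi-a_4e_4$ and $\Theta_-(D)\phi-a_3e_3$ belong to $\cS$. Since $Q_\pm^h(\phi)=i\langle\cL_h\Theta_\pm(D)\phi,\phi\rangle$, Green's formula gives \eqref{eqn:flux}.

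If $b'\in\cS$, the kernel of $[b,\Theta_\pm(D)]$ is a constant times
\[
 \frac{b(s)-b(s')}{s-s'}\,(\mathcal F^{-1}\Theta_\pm')(s-s').
\]
It belongs to $\cS(\R^2)$ and depends continuously on $b'$. We apply this to the coefficients in \eqref{eqn:L} and use \eqref{eqn:close}. This proves the bounds for the forms.

Green's formula also gives $a_j(\phi)=-i\varepsilon_j\sigma_j\langle\phi,\cL_he_j\rangle$. For a long wave at the end $\pm\infty$, we have
\[
 p_\pm(D)(\chi_\pm e^{ik_js})=e^{ik_js}m(D)D\chi_\pm,\qquad m(k)=p_\pm(k+k_j)/k .
\]
Together with \eqref{eqn:close} and Lemma~\ref{lem:waves}, this shows that $\cL_he_j=\cL_0e_j^0+O(h^2)$ in $\cS$. The first estimate in \eqref{eqn:amp} follows from \eqref{eqn:a0}. The second follows from the first and from \eqref{eqn:flux}.
\end{proof}

The limit forms can be evaluated exactly.

\begin{lemma}\label{lem:Planck}
We have
\[
 Q_+^0(u_1)=\frac{\Gamma}{e^{2\pi\nu}-1},\qquad Q_-^0(u_1)=-\frac{\Gamma}{1-e^{-2\pi\nu}} .
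\]
\end{lemma}

\begin{proof}
The Fourier transform of a smooth compactly supported multiple of $(s-i0)^\mu$ decreases rapidly, with all derivatives, as $k\to+\infty$. The rest of $U_-$ consists of long waves and a Schwartz function. By \eqref{eqn:mult}, $\Theta_+(D)U_-\in\cS$. Hence $Q_+^0(U_-,u)=i\langle\cL_0\Theta_+(D)U_-,u\rangle=0$ for every $u\in\cN_0$. In the same way, $Q_-^0(U_+,u)=0$.

The multiplier $\Theta_0=1-\Theta_+-\Theta_-$ has compact support and equals one near the long wave numbers. For $u\in\cN_0$, it follows that $\Theta_0(D)u-\sum a_j^0(u)e_j^0\in\cS$. By \eqref{eqn:a0},
\[
 Q_+^0(u)+Q_-^0(u)=-i\langle\cL_0\Theta_0(D)u,u\rangle=-\sum_{j\text{ long}}\varepsilon_j\sigma_j|a_j^0(u)|^2=J_-[u]-J_+[u].
\]
Thus \eqref{eqn:J} gives $Q_\pm^0(U_\pm)=2\omega(e^{\pm2\pi\nu}-1)$. Finally, \eqref{eqn:U} yields
\[
 u_1=c\Big(\frac{U_-}{1-e^{-2\pi\nu}}-\frac{U_+}{e^{2\pi\nu}-1}\Big),
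\]
and $2\omega|c|^2=\Gamma$.
\end{proof}

\subsection{The uniform estimate}

The difference $\cL_h-\cL_0$ is small only at the cost of derivatives. The following estimate recovers them.

\begin{proposition}\label{prop:uniform}
There is $h_0>0$ such that, for every $N$,
\[
 \|\phi\|_*\le C_N\|\phi\|_{-N}\qquad(0<h<h_0,\ \phi\in\cN_h).
\]
\end{proposition}

\begin{proof}
We use the standard symbol classes $S^n$, defined by $|\partial_s^i\partial_k^jb|\le C_{ij}\langle k\rangle^{n-j}$; see \cite[Section~18.1]{Hor85}. Put $t(\xi)=-\xi T'(\xi)$, which is positive for $\xi\ne0$. The functions $T(hk)$ and $t(hk)$ are bounded in $S^0$, uniformly for $h\le1$. We also use the following consequence of the composition formula, whose remainder depends on $b$ only through $b'$. If $m\in S^n$ is a Fourier multiplier and $b^{(j)}=O(\js^{-2})$ for all $j\ge1$, then $i[m(D),b]$ has the symbol $m'b'$ modulo $\js^{-2}S^{n-2}$.

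\emph{Step 1: the commutator.} Modulo $S^1$, the symbol of $\cL_h$ is $k^2d$, where $d=r_h(s)-T(hk)$. For constants $M,M'>0$, set
\[
 g(s)=e^{-M\arctan s},\qquad m(k)=\frac{k}{1+k^2},\qquad A=g\,m(D),
\]
and
\[
 B=-i[\cL_h,A]+M'\operatorname{Op}\big(g\js^{-2}d\,\langle k\rangle^{-2}\big)\cL_h .
\]
We have $\partial_k(k^2d)=k(2d+t(hk))$, while $km(k)=1$ and $k^2m'(k)=-1$ modulo $S^{-2}$. Hence, modulo a bounded subset of $\js^{-2}S^{-1}$, the symbol of $B$ is
\begin{equation}\label{eqn:symbol}
 g\js^{-2}\Big(M\big(2d+t(hk)\big)-\js^2r_h'+M'd^2\Big).
\end{equation}

Replace $r_h$ by $q^3$ in the large bracket, which changes it by $O(h^2)$. The bracket then extends to a continuous function of $(s,|hk|)\in[-\infty,\infty]\times[0,\infty]$ that is otherwise independent of $h$. On the compact set $\{d=0\}$, the value of $|hk|$ is finite because $\inf q>0$. On this set $t$ vanishes only at the point $(0,0)$, where $-(q^3)'=2\kappa>0$. We can thus choose $M$ so large that the bracket is positive on $\{d=0\}$. We then choose $M'$ so large that it is positive everywhere. For small $h$, the symbol \eqref{eqn:symbol} is therefore at least $c\js^{-2}$. G\aa rding's inequality for $\js B\js$ gives
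\[
 \Re\langle B\phi,\phi\rangle\ge\frac c2\|\phi\|_*^2-C\|\js^{-1}\phi\|_{H^{-1/2}}^2 .
\]

On the other hand, $\cL_h\phi=0$ implies $B\phi=-i\cL_hA\phi$. The function $A\phi$ lies in $\mathcal W$ and has amplitudes $g(\varepsilon_j\infty)m(k_j)a_j$, and $\cL_hA\phi=[\cL_h,A]\phi=O(\js^{-2})$. Green's formula gives $|\langle B\phi,\phi\rangle|\le C\sum|a_j|^2$. By \eqref{eqn:amp},
\begin{equation}\label{eqn:step1}
 \|\phi\|_*\le C_N\|\phi\|_{-N}+C\|\js^{-1}\phi\|_{H^{-1/2}} .
\end{equation}

\emph{Step 2: bounded frequencies.} Let $\zeta(k)=\zeta_0(k/\Lambda)$, where $\zeta_0\in C_c^\infty$ equals one near zero. Then
\[
 \|\js^{-1}\phi\|_{H^{-1/2}}\le C\Lambda^{-1/2}\|\phi\|_*+C\|\zeta(D)\phi\|_{L^\infty}.
\]
Fix $\Lambda$ so large that the first term can be absorbed in \eqref{eqn:step1}. It remains to bound $y_\pm=\zeta(D)(\chi_\pm\phi)$ in $L^\infty$.

Let $k',k''$ be the two long wave numbers at the end $\pm\infty$, and write $p_\pm(k)=(k-k')(k-k'')E_\pm(k)$. As $h\to0$, the function $E_\pm$ tends to $q_\pm^3-1\ne0$ in $C^\infty_{\rm loc}$. Thus $\tilde\zeta=\zeta/E_\pm$ is bounded in $C_c^\infty$ for small $h$, and
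\[
 (D-k')(D-k'')y_\pm=\tilde\zeta(D)\Big([p_\pm(D),\chi_\pm]+\chi_\pm\big(p_\pm(D)-\cL_h\big)\Big)\phi .
\]
The operator on the right has a kernel which is bounded in $\cS(\R^2)$. For its second term, this holds because $\chi_\pm(p_\pm(D)-\cL_h)$ is a differential operator with Schwartz coefficients. For its first term, the kernel in Fourier variables is a constant times
\[
 \tilde\zeta(k)\,\frac{p_\pm(k)-p_\pm(l)}{k-l}\,\widehat{\chi_\pm'}(k-l).
\]
The right side of the equation therefore has $L^1$ norm at most $C_N\|\phi\|_{-N}$. The functions $y_\pm$ and $y_\pm'$ tend to zero at $\mp\infty$, and $k',k''$ are real and uniformly separated. Variation of constants gives $\|y_\pm\|_{L^\infty}\le C_N\|\phi\|_{-N}$, which completes the proof.
\end{proof}

\subsection{The scattering coefficients}

\begin{theorem}[Hawking's law]\label{thm:Hawking}
Let $q$ be a white profile. For all small $h$ and all $\omega\in I$, the following statements hold.
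\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\phi\mapsto(a_1,a_5,a_6)$ is an isomorphism from $\cN_h$ to $\C^3$. A bounded solution with $a_1=a_2=a_3=a_4=0$ is zero.
\item Let $\Phi\in\cN_h$ be the solution with $(a_1,a_5,a_6)=(1,0,0)$, and put $A_j=a_j(\Phi)$. Then
\begin{gather*}
 |A_2|^2=1-\Gamma(\omega)+O(h^2),\\
 |A_3|^2=\frac{\Gamma(\omega)}{1-e^{-2\pi\omega/\kappa}}+O(h^2),\qquad
 |A_4|^2=\frac{\Gamma(\omega)}{e^{2\pi\omega/\kappa}-1}+O(h^2).
\end{gather*}
\item For the black profile $q(-s)$, arbitrary incoming amplitudes $b_2,b_3,b_4$ determine exactly one bounded solution. The long wave that it emits upstream has the amplitude
\[
 b_1=A_2b_2+A_3b_3-A_4b_4 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\phi\in\cN_h$. The right side of \eqref{eqn:G} equals $\langle\phi,(\cL_0-\cL_h)G\psi\rangle$. By \eqref{eqn:close} and the continuity of $G$, there is $N$ such that this is at most $Ch^2\|\phi\|_*\|\js^N\psi\|_{H^N}$ in modulus. Using \eqref{eqn:amp} and Proposition~\ref{prop:uniform}, we obtain
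\begin{equation}\label{eqn:approx}
 \Big\|\phi-\sum_{j=1,5,6}a_j(\phi)u_j\Big\|_{-N}\le Ch^2\|\phi\|_{-N}.
\end{equation}
For small $h$, it follows that $\|\phi\|_{-N}\le C(|a_1|+|a_5|+|a_6|)$. The map in (i) is thus injective, and it is surjective by \eqref{eqn:dim}. Suppose that $a_1,\dots,a_4$ vanish for $\phi$. We apply Green's formula to $\phi$ and to solutions with arbitrary $a_5,a_6$. This shows that $a_5(\phi)=a_6(\phi)=0$, so $\phi=0$.

For $\phi=\Phi$, estimate \eqref{eqn:approx} gives $\|\Phi-u_1\|_{-N}\le Ch^2$. By Lemma~\ref{lem:flux},
\[
 A_2=a_2^0(u_1)+O(h^2),\qquad|A_3|^2=-Q_-^0(u_1)+O(h^2),\qquad|A_4|^2=Q_+^0(u_1)+O(h^2).
\]
Part (ii) follows from \eqref{eqn:Gamma} and Lemma~\ref{lem:Planck}.

Green's formula on $\cN_h$ reads
\[
 |a_1|^2-|a_5|^2+|a_6|^2=|a_2|^2+|a_3|^2-|a_4|^2 .
\]
The linear map $(a_1,a_5,a_6)\mapsto(a_2,a_3,a_4)$ thus carries one nondegenerate Hermitian form to another and is invertible. Reflection gives the first assertion of (iii). The second is Green's formula for the given solution and $\overline{\Phi(-s)}$.
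\end{proof}

This proves Theorem~\ref{thm:main}(i). In the quantum interpretation, $|A_4|^2$ is the mean number of quanta that the black hole emits at frequency $\omega$, and (ii) is its Planck spectrum.

\section{The black hole laser instability}\label{sec:laser}

Let $q^w$ be a white profile and $q^b$ a black profile, with the same subcritical limit $q_*=q^w(+\infty)=q^b(-\infty)$. For large $\ell$,
\begin{equation}\label{eqn:pool}
 q^\ell(s)=q^w(s)+q^b(s-\ell)-q_*
\end{equation}
is a profile, and Proposition~\ref{prop:flow} applies with a threshold for $h$ independent of $\ell$. The flow is supercritical at both ends and subcritical between two horizons near $s=0$ and $s=\ell$.

We write $\kappa^w,\Gamma^w,A_j^w$ for the quantities associated with $q^w$, and $\kappa^b,\Gamma^b,A_j^b$ for those associated with the white profile $q^b(-s)$. The numbers $k_j,v_j,\sigma_j$ with $j\le4$ refer to the pool. Define the gain and the round-trip time per unit length by
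\[
 \mathcal G(\omega)=\frac{\Gamma^w(\omega)}{1-e^{-2\pi\omega/\kappa^w}}\cdot\frac{\Gamma^b(\omega)}{1-e^{-2\pi\omega/\kappa^b}},
 \qquad
 \tau=\lim_{h\to0}\Big(\frac1{v_3}-\frac1{v_1}\Big)>0 .
\]
By Lemma~\ref{lem:Gamma},
\begin{equation}\label{eqn:gain}
 \mathcal G(\omega)\to\infty\qquad\text{as }\omega\to0 .
\end{equation}

\subsection{Reduction of the spectral problem}

Fix $h$ so small that Theorem~\ref{thm:Hawking} applies to both profiles. Constants may now depend on $h$. Let $\cL^w,\cL^b,\cL^\ell$ be the operators \eqref{eqn:L} for the three flows, and let $\cL^{b,\ell}$ be the translate of $\cL^b$ by $\ell$. They share the term $K_h(D)$, and their coefficients are the same smooth functions of the profile and its derivatives. Hence $\cL^\ell-\cL^w$ and $\cL^\ell-\cL^{b,\ell}$ are differential operators of order two, with coefficients bounded respectively by
\begin{equation}\label{eqn:tails}
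 C\min(1,e^{a(s-\ell)})\qquad\text{and}\qquad C\min(1,e^{-as}).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $\ell_n\to\infty$ and $\omega_n\to\omega_*$ in $I$, and suppose that $e^{ik_j(\omega_n)\ell_n}\to\rho_j$ for $j\le4$. Let $\delta<a/4$ be as in Lemma~\ref{lem:Fred} for both profiles. On any fixed disc in $\C$ there are, for large $n$, holomorphic functions $\Delta_n$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Delta_n(z)=0$, then $\cL^{\ell_n}(\omega_n+z/\ell_n)$ has a nontrivial kernel in $e^{\delta s}H^2$.
\item Uniformly on the disc,
\begin{equation}\label{eqn:Evans}
 \Delta_n(z)\to i\sum_{j=1}^4\sigma_jA_j^wA_j^b\rho_je^{iz/v_j},
\end{equation}
where the coefficients are evaluated at $\omega_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\ell=\ell_n$, $\omega=\omega_n+z/\ell$, and $X^m=e^{\delta s}H^m$. All limits are uniform in $z$.

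\emph{Step 1: the two horizons.} By Lemma~\ref{lem:Fred}, the solutions of $\cL^w(\omega_*)\phi=0$ in $X^2$ are the bounded solutions with $a_5=a_6=0$. Those in $e^{-\delta s}H^2$ are the bounded solutions with $a_1=\dots=a_4=0$. Theorem~\ref{thm:Hawking}(i) shows that $\cL^w(\omega_*):X^2\to X^0$ is onto, with kernel spanned by the solution $\Phi^w$ of Theorem~\ref{thm:Hawking}(ii). By reflection, $\cL^b(\omega_*):X^2\to X^0$ is injective, and its range is the annihilator of one solution $\Psi\in e^{-\delta s}H^2$. We may take $\Psi$ to have the amplitudes $\overline{A_j^b}$, $j\le4$, at $-\infty$. Choose $g_1,g_2\in C_c^\infty$ with $\langle\Phi^w,g_1\rangle=\langle g_2,\Psi\rangle=1$. The maps
\begin{equation}\label{eqn:iso}
 \psi\mapsto\big(\cL^w(\omega_*)\psi,\langle\psi,g_1\rangle\big),\qquad
 (\psi,c)\mapsto\cL^b(\omega_*)\psi-cg_2
\end{equation}
are then isomorphisms $X^2\to X^0\times\C$ and $X^2\times\C\to X^0$.

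We also need $\Phi^w$ at complex frequencies. The map
\[
 (w,a_1,\dots,a_4)\mapsto\cL^w(\omega)\Big(w+\sum_{j\le4}a_je_j(\omega)\Big)
\]
from $e^{-\delta\js}H^2\times\C^4$ to $e^{-\delta\js}L^2$ is holomorphic in $\omega$. At $\omega_*$ it is onto, by Lemma~\ref{lem:Fred}(ii), and has a one-dimensional kernel. Thus $\Phi^w$ extends to a holomorphic family of solutions $\Phi^w(\omega)$ of this form.

\emph{Step 2: gluing.} Give $X^m$ the norm $\|e^{-\delta(s-\ell)}\psi\|_{H^m}$, and define $\mathcal T:X^2\times\C\to X^0\times\C$ by
\[
 \mathcal T(\psi,c)=\big(\cL^\ell(\omega)\psi-cg_2(\cdot-\ell),\ e^{\delta\ell}\langle\psi,g_1\rangle\big).
\]
Given $(F,y)\in X^0\times\C$, use \eqref{eqn:iso} to solve
\[
 \cL^w(\omega_*)\psi_1=F,\qquad e^{\delta\ell}\langle\psi_1,g_1\rangle=y,\qquad
 \cL^{b,\ell}(\omega_*)\psi_2-cg_2(\cdot-\ell)=F .
\]
The bounds for $\psi_1,\psi_2,c$ are independent of $\ell$. Let $\chi(s)=\chi_0(s/\ell)$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Put $\psi=\chi\psi_1+(1-\chi)\psi_2$. The commutators of the operators with $\chi$ have norm $O(1/\ell)$ from $X^2$ to $X^0$. By \eqref{eqn:tails} and $\omega\to\omega_*$, the coefficients of $\cL^\ell(\omega)-\cL^w(\omega_*)$ tend to zero uniformly on the support of $\chi$. Those of $\cL^\ell(\omega)-\cL^{b,\ell}(\omega_*)$ do so on the support of $1-\chi$. Hence $\mathcal T(\psi,c)=(F,y)+o(1)\|(F,y)\|$. A Neumann series gives a right inverse of $\mathcal T$ which is uniformly bounded and holomorphic in $z$.

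We apply this right inverse to $y=0$ and
\[
 F=-\cL^\ell(\omega)\Phi^w(\omega)=-\big(\cL^\ell(\omega)-\cL^w(\omega)\big)\Phi^w(\omega).
\]
The norm of $F$ is bounded. This follows from \eqref{eqn:tails}, since the factors $e^{ik_j(\omega)\ell}$ are bounded and $|\Im k_j|<\delta/2$. Denote the result by $(\psi,\Delta_n(z))$. Then $\phi=\Phi^w(\omega)+\psi$ satisfies
\begin{equation}\label{eqn:jump}
 \cL^\ell(\omega)\phi=\Delta_n(z)\,g_2(\cdot-\ell),\qquad\langle\phi,g_1\rangle\to1 .
\end{equation}
This proves (i).

\emph{Step 3: the limit.} Translate \eqref{eqn:jump} by $\ell$, so that the black hole horizon is at the origin, and pair it with $\Psi$. After this translation, $\psi$ is bounded in the fixed space $e^{\delta s}H^2$. The coefficients of $\cL^\ell(\bar\omega)$ converge boundedly and locally uniformly to those of $\cL^b(\omega_*)$. Hence
\[
 \langle\cL^\ell(\omega)\psi,\Psi\rangle=\big\langle\psi,\big(\cL^\ell(\bar\omega)-\cL^b(\omega_*)\big)\Psi\big\rangle\to0 .
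\]
The translate of $\cL^\ell-\cL^w$ converges in the same sense to $\cL^b-p(D)$, where $p$ is the symbol in the pool, and its coefficients are bounded by $C\min(1,e^{as})$. The decaying part of $\Phi^w(\omega)$ moves off to $-\infty$ and makes no contribution in the limit. Let $\hat e_j=|p'(k_j)|^{-1/2}e^{ik_js}$, so that $p(D)\hat e_j=0$. Since $e^{ik_j(\omega)\ell}\to\rho_je^{iz/v_j}$, dominated convergence gives
\[
 \Delta_n(z)\to\sum_{j=1}^4A_j^w\rho_je^{iz/v_j}\langle\cL^b\hat e_j,\Psi\rangle .
\]
The part $\chi_+\hat e_j$ lies in $X^2$ and contributes zero. For the part $\chi_-\hat e_j$, Green's formula gives the value $i\sigma_jA_j^b$. This proves \eqref{eqn:Evans}.
\end{proof}

\subsection{The unstable eigenvalues}

The phases $\rho_j$ in \eqref{eqn:Evans} are unknown. They do not matter, because the wave $3$ is strictly the slowest of those that move downstream. We use the following fact of Hermite--Biehler type, proved in Appendix~\ref{A:zeros}.

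\begin{lemma}\label{lem:zeros}
Let $F(z)=1+\sum_{j=2}^4m_je^{i\tau_jz}$, where $0<\tau_2,\tau_4<\tau_3$. If $|m_3|>e^{\tau_3\gamma}$ for a real number $\gamma$, then $F$ has a zero with $\Im z>\gamma$.
\end{lemma}

\begin{theorem}[Laser instability]\label{thm:laser}
Let $I\subset(0,\infty)$ be a compact interval, and suppose that
\begin{equation}\label{eqn:rate}
 0<\gamma<\frac1{2\tau}\inf_{\omega\in I}\log\mathcal G(\omega).
\end{equation}
For every sufficiently small $h$ there are $\ell_0$ and $C$ with the following property. If $\ell\ge\ell_0$ and $\omega_0\in I$, then the flow with profile \eqref{eqn:pool} has an eigenvalue $-i\omega$ such that
\[
 |\omega-\omega_0|\le C/\ell,\qquad\Im\omega>\gamma/\ell .
\]
In particular, the flow is spectrally unstable.
\end{theorem}

\begin{proof}
Put $\tau_j=1/v_j-1/v_1$. Lemma~\ref{lem:waves} gives $0<\tau_2<\tau_4<\tau_3$, and $\tau_3\to\tau$ as $h\to0$. Theorem~\ref{thm:Hawking} gives $|A_3^wA_3^b|^2=\mathcal G+O(h^2)$. By \eqref{eqn:rate}, for every small $h$ we have
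\[
 |A_3^wA_3^b|>e^{\tau_3\gamma}\qquad\text{on }I .
\]
Fix such an $h$, and suppose that the assertion is false. There are then $\ell_n\to\infty$ and $\omega_n\in I$ such that no eigenvalue satisfies both $|\omega-\omega_n|\le n/\ell_n$ and $\Im\omega>\gamma/\ell_n$. After passing to a subsequence, we may apply Lemma~\ref{lem:glue}.

Since $A_1^w=A_1^b=1$, the limit in \eqref{eqn:Evans} is $i\rho_1e^{iz/v_1}F(z)$, where $F$ is as in Lemma~\ref{lem:zeros} and $|m_3|=|A_3^wA_3^b|$. Thus it has a zero $z_*$ with $\Im z_*>\gamma$. By Hurwitz's theorem, $\Delta_n$ has a zero $z_n\to z_*$. We obtain a nonzero solution $\phi\in e^{\delta s}H^2$ at the frequency $\omega=\omega_n+z_n/\ell_n$, and $\Im\omega>\gamma/\ell_n$ for large $n$.

It remains to check that $\phi$ decays. We apply Lemma~\ref{lem:Fred}(ii) to the profile $q^{\ell_n}$; the admissible $\delta$ and $\omega$ depend only on $a$ and on the symbols at the two ends. The weight excludes all waves at $-\infty$. At $+\infty$ the flow is supercritical, and both waves have positive group velocity. Their wave numbers therefore have positive imaginary parts when $\Im\omega>0$ and $\omega$ is near $\omega_*$. Hence $\phi$ and its derivatives decay exponentially at both ends. So $-i\omega$ is an eigenvalue, which is a contradiction.
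\end{proof}

By \eqref{eqn:gain}, condition \eqref{eqn:rate} can be met on an interval $I$ of positive length. There are at least $c\ell$ disjoint discs of radius $C/\ell$ with centers in $I$. This proves Theorem~\ref{thm:main}(ii). The bound $\log\mathcal G/(2\tau\ell)$ for the growth rate is the logarithm of the amplitude gain in one round trip, divided by the duration of the trip.

\section{Illustration of the results}\label{sec:example}

For $0<b<1$, take $q^w(s)=1-b\tanh s$ and $q^b(s)=1+b\tanh s$. Both have surface gravity $\kappa=3b/2$, and the Froude number varies between $(1-b)^{3/2}$ and $(1+b)^{3/2}$. Lemma~\ref{lem:Gamma} gives $\Gamma\ge\sqrt{1-b}$. Hence $\mathcal G(\omega)>1$ whenever
\[
 0<\omega<\frac{3b}{4\pi}\log\frac1{1-\sqrt{1-b}} .
\]
Theorem~\ref{thm:laser} applies to every compact interval in this range.

The thermal law can also be read from the surface. The displacement in the wave $j$ has amplitude $h|q_*^2k_j-\omega|\,|p'(k_j)|^{-1/2}|A_j|$. For $j=3,4$, the factors in front of $|A_j|$ have ratio $1+O(h)$. Downstream of any white hole horizon, the heights of the two short waves are therefore in the ratio $e^{-\pi\omega/\kappa}+O(h)$.

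\appendix
\section{Auxiliary proofs}

\subsection{Proof of Lemma~\ref{lem:Green}}\label{A:Green}

Let $\chi_\lambda(s)=\chi_0(s/\lambda)$, where $\chi_0\in C_c^\infty$ is real and equals one near zero. The left side of \eqref{eqn:Green} is the limit of $\langle[\chi_\lambda,\cL_h]\phi,\psi\rangle$ as $\lambda\to\infty$. Let $\cL_h'$ be the operator whose symbol is the $k$-derivative of that of $\cL_h$. All derivatives of $\phi$ are bounded, so the composition formula gives
\[
 [\chi_\lambda,\cL_h]\phi=i\chi_\lambda'\cL_h'\phi+O\big(\lambda^{-2}\langle s/\lambda\rangle^{-2}\big).
\]
The remainder contributes $O(1/\lambda)$. By \eqref{eqn:mult}, $\cL_h'\phi=\sum p_\pm'(k_j)a_j(\phi)e_j$ modulo $L^2$. Since $\|\chi_\lambda'\|_{L^2}=O(\lambda^{-1/2})$, the $L^2$ parts of $\cL_h'\phi$ and $\psi$ make no contribution in the limit. Products of distinct waves vanish in the limit by the Riemann--Lebesgue lemma. The remaining terms give \eqref{eqn:Green}, because $p_\pm'(k_j)|e_j|^2=\sigma_j$ near $\pm\infty$ and the integral of $\chi_\lambda'$ over $\pm s>0$ is $\mp1$. \qed

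\subsection{Proof of Lemma~\ref{lem:Fred}}\label{A:Fred}

For fixed $h$, the symbol $K_h$ has order one and is holomorphic in $|\Im k|<\pi/(2h)$. Its kernel decays exponentially away from the diagonal. If $4\delta<\min(a,1/h)$, then $K_h(D)$ acts on all the weighted spaces in the lemma, and its commutators with $\chi_\pm$ map $e^{\delta\js}H^1$ to $e^{-\delta\js}L^2$. The operator $\cL_h$ is $r_hD^2$ plus an operator of order one, so elliptic regularity holds in these spaces.

We have $p_\pm(k)\sim q_\pm^3k^2$ at infinity. For small $\delta$ and $\omega$ near $\omega_*$, the only zeros of $p_\pm$ in $|\Im k|\le2\delta$ are thus the continued simple zeros $k_j$. Consequently $p_\pm(D)$ is invertible from $e^{\delta s}H^2$ to $e^{\delta s}L^2$ and from $e^{-\delta s}H^2$ to $e^{-\delta s}L^2$. Let $\tilde\chi_\pm$ be cutoffs to half-lines which equal one on the supports of $\chi_\pm$. Consider
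\[
 \sum_\pm\chi_\pm\,p_\pm(D)^{-1}\,\tilde\chi_\pm\,\frac{q_\pm^3}{r_h},
\]
where each inverse is taken in the weight of the corresponding end. The difference $\cL_h-(r_h/q_\pm^3)p_\pm(D)$ has order one, and its coefficients decay exponentially at $\pm\infty$. The displayed operator therefore inverts $\cL_h$ on both sides, up to errors that gain one derivative and some exponential decay. These errors are compact. Duality and elliptic regularity complete the proof of (i).

For (ii), note that
\[
 p_\pm(D)(\chi_\pm\phi)=\chi_\pm\cL_h\phi+\chi_\pm\big(p_\pm(D)-\cL_h\big)\phi+[p_\pm(D),\chi_\pm]\phi
\]
lies in $e^{-\delta\js}L^2$. Its Fourier transform is holomorphic for $|\Im k|<\delta$. We divide by $p_\pm$ and move the line of Fourier inversion from $\Im k=\mp\delta$ to $\Im k=\pm\delta$. The residues give the waves $e^{ik_js}$, and the remaining integral lies in $e^{\mp\delta s}H^2$. This is the required expansion on $\pm s>0$. If $\cL_h\phi=0$, elliptic regularity gives the bounds for all derivatives of $w$. \qed

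\subsection{Proof of Lemma~\ref{lem:zeros}}\label{A:zeros}

Suppose that there is no such zero. Choose $\gamma'>\gamma$ with $|m_3|>e^{\tau_3\gamma'}$, and replace $z$ by $z+i\gamma'$. We may then assume that $|m_3|>1$ and that $F$ has no zeros in $\Im z>\gamma-\gamma'$. Every sequence of real translates of $F$ has a subsequence which converges locally uniformly to a sum of the same form. By Hurwitz's theorem, the limit has no zeros in that half-plane. Also, $F\to1$ uniformly as $\Im z\to\infty$. Hence $|F|$ has a positive lower bound on $\Im z\ge0$. The quotient
\[
 \frac{e^{i\tau_3z}\,\overline{F(\bar z)}}{F(z)}
 =\frac{e^{i\tau_3z}+\sum_j\overline{m_j}\,e^{i(\tau_3-\tau_j)z}}{F(z)}
\]
is thus bounded and holomorphic in the upper half-plane, and it has modulus one on $\R$. By the Phragm\'en--Lindel\"of principle, its modulus is at most one. But it tends to $\overline{m_3}$ as $\Im z\to\infty$, which is a contradiction. \qed

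\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\small
\bibitem{Bac99} A. Bachelot, The Hawking effect, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 70 (1999), 41--99.
\bibitem{BCFV20} F. Belgiorno, S. L. Cacciatori, A. Farahat, and A. Vigan\`o, Analogue Hawking effect: BEC and surface waves, arXiv:2003.04242.
\bibitem{BCV20} F. Belgiorno, S. L. Cacciatori, and A. Vigan\`o, Analogue Hawking effect: a master equation, arXiv:2003.04236.
\bibitem{BMPS95} R. Brout, S. Massar, R. Parentani, and Ph. Spindel, Hawking radiation without trans-Planckian frequencies, \emph{Phys. Rev. D} 52 (1995), 4559.
\bibitem{Cor98} S. Corley, Computing the spectrum of black hole radiation in the presence of high frequency dispersion: an analytical approach, \emph{Phys. Rev. D} 57 (1998), 6280.
\bibitem{CJ99} S. Corley and T. Jacobson, Black hole lasers, \emph{Phys. Rev. D} 59 (1999), 124011.
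\bibitem{CP10} A. Coutant and R. Parentani, Black hole lasers, a mode analysis, \emph{Phys. Rev. D} 81 (2010), 084042.
\bibitem{CP14} A. Coutant and R. Parentani, Undulations from amplified low frequency surface waves, \emph{Phys. Fluids} 26 (2014), 044106.
\bibitem{CPF12} A. Coutant, R. Parentani, and S. Finazzi, Black hole radiation with short distance dispersion, an analytical S-matrix approach, \emph{Phys. Rev. D} 85 (2012), 024021.
\bibitem{CW18} A. Coutant and S. Weinfurtner, Low frequency analogue Hawking radiation: the Korteweg--de Vries model, arXiv:1707.09651.
\bibitem{DR76} T. Damour and R. Ruffini, Black-hole evaporation in the Klein--Sauter--Heisenberg--Euler formalism, \emph{Phys. Rev. D} 14 (1976), 332.
\bibitem{EMPPR16} L.-P. Euv\'e, F. Michel, R. Parentani, T. G. Philbin, and G. Rousseaux, Observation of noise correlated by the Hawking effect in a water tank, \emph{Phys. Rev. Lett.} 117 (2016), 121301.
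\bibitem{FH90} K. Fredenhagen and R. Haag, On the derivation of Hawking radiation associated with the formation of a black hole, \emph{Comm. Math. Phys.} 127 (1990), 273--284.
\bibitem{Haw75} S. W. Hawking, Particle creation by black holes, \emph{Comm. Math. Phys.} 43 (1975), 199--220.
\bibitem{Hor85} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Jac91} T. Jacobson, Black-hole evaporation and ultrashort distances, \emph{Phys. Rev. D} 44 (1991), 1731.
\bibitem{Kul66} A. G. Kulikovskii, On the stability of homogeneous states, \emph{J. Appl. Math. Mech.} 30 (1966), 180--187.
\bibitem{Lan05} D. Lannes, Well-posedness of the water-waves equations, \emph{J. Amer. Math. Soc.} 18 (2005), 605--654.
\bibitem{Mel94} R. B. Melrose, Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces, in \emph{Spectral and Scattering Theory}, Dekker, 1994, 85--130.
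\bibitem{MP14} F. Michel and R. Parentani, Probing the thermal character of analogue Hawking radiation for shallow water waves?, arXiv:1404.7482.
\bibitem{PEPR16} C. Peloquin, L.-P. Euv\'e, T. Philbin, and G. Rousseaux, Analogue wormholes and black hole laser effect in hydrodynamics, arXiv:1512.03386.
\bibitem{Phi16} T. G. Philbin, An exact solution for the Hawking effect in a dispersive fluid, arXiv:1607.03743.
\bibitem{RR17} S. Robertson and G. Rousseaux, Viscous dissipation of surface waves and its relevance to analogue gravity experiments, arXiv:1706.05255.
\bibitem{RMMPL08} G. Rousseaux, C. Mathis, P. Ma\"issa, T. G. Philbin, and U. Leonhardt, Observation of negative-frequency waves in a water tank: a classical analogue to the Hawking effect?, \emph{New J. Phys.} 10 (2008), 053015.
\bibitem{SS00} B. Sandstede and A. Scheel, Absolute and convective instabilities of waves on unbounded and large bounded domains, \emph{Physica D} 145 (2000), 233--277.
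\bibitem{SU02} R. Sch\"utzhold and W. G. Unruh, Gravity wave analogues of black holes, \emph{Phys. Rev. D} 66 (2002), 044019.
\bibitem{Unr76} W. G. Unruh, Notes on black-hole evaporation, \emph{Phys. Rev. D} 14 (1976), 870.
\bibitem{Unr81} W. G. Unruh, Experimental black-hole evaporation?, \emph{Phys. Rev. Lett.} 46 (1981), 1351.
\bibitem{Unr95} W. G. Unruh, Sonic analogue of black holes and the effects of high frequencies on black hole evaporation, \emph{Phys. Rev. D} 51 (1995), 2827.
\bibitem{Unr12} W. G. Unruh, Irrotational, two-dimensional surface waves in fluids, arXiv:1205.6751.
\bibitem{Vas13} A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces, \emph{Invent. Math.} 194 (2013), 381--513.
\bibitem{WTPUL11} S. Weinfurtner, E. W. Tedford, M. C. J. Penrice, W. G. Unruh, and G. A. Lawrence, Measurement of stimulated Hawking emission in an analogue system, \emph{Phys. Rev. Lett.} 106 (2011), 021302.
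\end{thebibliography}

\end{document}
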